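\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}
\newcommand{\proof}{\medbreak\noindent\textit{Proof.}\enspace}
\newcommand{\proofof}[1]{\medbreak\noindent\textit{Proof of #1.}\enspace}
\newcommand{\Qed}{\hfill$\dashv$\medbreak}

\begin{document}
\title{\bf Sharp Rates for Consistent Random Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Angel, Kechris and Lyons proved that a consistent random ordering of the graphs of size at most $n$ is, on each fixed graph, within $O(\sqrt{\log n/n})$ of uniform. They asked for the true rate. We show that it is $1/n$, and that the same holds for $K_s$-free graphs and for metric spaces. For $r$-uniform hypergraphs we improve their bound from $\sqrt{\log n/n^{r-1}}$ to $n^{-r/2}$. The exponent $r/2$ is optimal if consistency is required only up to a polynomially small error. For hypergraphs of degree at most $D$, we show that the true rate is $1/D$ for every $r$, which proves a lower bound that they conjectured.
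\end{abstract}

\section{Introduction}

\subsection{Random Orderings}

Suppose that the vertices of every graph of size at most $n$ are put in a random linear order, by a rule that ignores the names of the vertices and commutes with deleting vertices. How much can the order reveal about the edges?

To state the problem, let $\cK$ be a class of finite graphs, hypergraphs or metric spaces. The \dfn{size} of a structure is its number of points, and an \dfn{embedding} is an isomorphism onto an induced substructure. A \dfn{random ordering} for $\cK$ assigns to each $G\in\cK$ a probability measure $\mu_G$ on the linear orderings of its points. For $\eta\ge0$, call it \dfn{$\eta$-consistent} if
\[
\dTV(\phi^*\mu_G,\mu_H)\le\eta
\qquad\text{for every embedding }\phi\colon H\to G\text{ with }H,G\in\cK .
\]
Here $\phi^*$ is the pull-back and $\dTV(\mu,\nu):=\max_A|\mu(A)-\nu(A)|$. When $\eta=0$, the random ordering is \dfn{consistent}. The uniform measures, denoted $\nu_G$, give one example.

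Call an $r$-uniform hypergraph \dfn{trivial} if it is complete or has no hyperedges, and call a metric space trivial if its non-zero distances are all equal. By symmetry, a consistent random ordering is uniform on every trivial structure. The first case of interest is therefore the path with three vertices, where one may ask how far from $1/3$ the probability can be that the central vertex comes second.

Angel, Kechris and Lyons \cite[Theorem 1.2]{AKL} proved that a consistent random ordering for the $r$-uniform hypergraphs of size at most $n$ satisfies
\begin{equation}\label{e.AKL}
\dTV(\mu_H,\nu_H)\le C(k,r)\sqrt{\frac{\log n}{n^{r-1}}}
\end{equation}
for every $H$ of size $k$. For graphs they gave an example with distance of order $1/n$, and they asked how large the distance can be \cite[Question 1.3]{AKL}. Our first result improves \eqref{e.AKL} by a power of $n$ for every $r$.

\begin{thm}\label{t.size}
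Let $2\le r\le k\le n$ and $\eta\ge0$. If $(\mu_G)_G$ is an $\eta$-consistent random ordering for the $r$-uniform hypergraphs of size at most $n$, then every $H$ of size $k$ satisfies
\[
\dTV(\mu_H,\nu_H)\le C(k)\,\big(n^{-r/2}+\eta\big).
\]
\end{thm}

Instead of the size, one may bound the \dfn{degree}, that is, the largest number of hyperedges through a vertex. In that setting we find the exact rate for every $r$.

\begin{thm}\label{t.degree}
Let $r\ge2$ and $D\ge1$, and let $\cK$ be the class of finite $r$-uniform hypergraphs of degree at most $D$.
\begin{enumerate}
\item[(i)] There is a consistent random ordering for $\cK$ with $\dTV(\mu_H,\nu_H)\ge c(r)/D$ for every non-trivial $H\in\cK$, where $c(r)>0$.
\item[(ii)] Every consistent random ordering for $\cK$ satisfies $\dTV(\mu_H,\nu_H)\le C(k)/D$ for every $H\in\cK$ of size $k$.
\end{enumerate}
\end{thm}

Taking $D=\binom{n-1}{r-1}$ in (i) gives the lower bound $c(r)/n^{r-1}$ for hypergraphs of size at most $n$. Both lower bounds, for a suitable $H$ of each size, were proved for $r=2$ and conjectured for $r\ge3$ in \cite[Section 3]{AKL}.

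For graphs, the upper and lower bounds in terms of $n$ now agree. They agree for other binary structures as well.

\begin{cor}\label{c.sharp}
Let $\cK$ be the class of finite graphs, of finite $K_s$-free graphs for some $s\ge3$, or of finite metric spaces with non-zero distances in a given additive subsemigroup of $(0,\infty)$. Fix a non-trivial $H\in\cK$. The largest value of $\dTV(\mu_H,\nu_H)$ over all consistent random orderings for the members of $\cK$ of size at most $n$ is $\Theta(1/n)$ as $n\to\infty$.
\end{cor}

For $r\ge3$ and exact consistency, we do not close the gap between $n^{-(r-1)}$ and $n^{-r/2}$. However, the exponent in Theorem~\ref{t.size}, as that theorem is stated, is best possible for every $r$.

\begin{thm}\label{t.approx}
Let $r\ge2$ and $A>r/2$. For all large $n$, there is an $n^{-A}$-consistent random ordering for the $r$-uniform hypergraphs of size at most $n$ such that every non-trivial $H$ satisfies
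\[
\dTV(\mu_H,\nu_H)\ge c(r,A)\,(n\log n)^{-r/2},
\]
where $c(r,A)>0$.
\end{thm}

\subsection{Uniqueness Theorems}

Letting $n\to\infty$ in \eqref{e.AKL} shows that the class of all finite $r$-uniform hypergraphs has only one consistent random ordering. Combined with the work of Kechris, Pestov and Todorcevic \cite{KPT}, such statements give the unique ergodicity of the automorphism groups of the random graph and of other homogeneous structures. This was the motivation in \cite{AKL}.

The uniqueness theorem has since been extended in several directions. Balister, Bollob\'as and Janson \cite{BBJ} proved it for many hereditary classes of graphs. Jahel and Tsankov \cite{JT} proved it for a wide class of $\aleph_0$-categorical structures, using unitary representations. Braunfeld, Jahel and Marimon \cite{BJM} adapted the method of \cite{AKL} to random expansions other than orderings. These papers concern classes with no bound on the size, and we know of no earlier improvement of the rate \eqref{e.AKL}.

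The proof of \eqref{e.AKL} finds a random hypergraph in which \emph{every} ordering treats the copies of $H$ almost uniformly. We use a highly symmetric hypergraph instead, a blow-up of $H$, and exploit consistency on its large edgeless subsets. The idea of studying consistent orderings through blow-ups comes from \cite{BBJ}, where the blow-ups are infinite and de Finetti's theorem applies. In a finite blow-up, the positions of the blocks fluctuate by about $n^{-1/2}$. We expand the probability of an ordering in these fluctuations and show that the terms of order less than $r$ do not distinguish one ordering from another. Symmetry controls the terms of order $r$, and Young's inequality controls the rest.

Section~\ref{s.size} proves Theorem~\ref{t.size}, and Section~\ref{s.degree} proves Theorem~\ref{t.degree}. Sections~\ref{s.forb} and~\ref{s.metric} treat forbidden subgraphs and metric spaces, and complete the proof of Corollary~\ref{c.sharp}. Theorem~\ref{t.approx} is proved in Section~\ref{s.approx}. We end with some questions in Section~\ref{s.problems}.

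\section{Graphs and Uniform Hypergraphs}\label{s.size}

Fix $2\le r\le k$. In this section, $C$ denotes a constant that depends only on $k$ and may change from line to line.

Given an ordering of a set $W$ of size $N$, assign the \dfn{cell} $[s-1,s]$ to the point of rank $s$. For non-empty $A\subseteq W$, let $F_A\colon[0,N]\to[0,1]$ be the continuous function with $F_A(0)=0$ that has slope $1/|A|$ on the cells of $A$ and slope $0$ elsewhere.

For $s\ge1$, the \dfn{$s$-variation} of a function $f$ on an interval $Q$ is the seminorm
\[
[f]_{s,Q}:=\sup\Big(\sum_l|f(t_l)-f(t_{l-1})|^s\Big)^{1/s},
\]
where the supremum is over finite increasing sequences in $Q$. We omit $Q$ when it is the whole domain. Put
\[
p:=\frac{2(r+1)}{r+2}\in(1,2),
\qquad
Z(f):=\min\big\{1,\ [f]_4^{\,r}+[f]_p^{\,r+1}\big\}.
\]
Deleting a cell on which $f$ is constant does not change its variations. Hence $Z(F_A-F_B)$ depends only on the ordering of $A\cup B$.

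Now let $W$ be the disjoint union of \dfn{blocks} $V_0,V_1,\dots,V_k$, each of size $m$. Write $F_i:=F_{V_i}$ and $X_i:=F_i-F_0$. Given distinct $i_1,\dots,i_j\in\{1,\dots,k\}$, list the points of $V_0\cup V_{i_1}\cup\dots\cup V_{i_j}$ in increasing order, and write $0$ for each point of $V_0$ and $a$ for each point of $V_{i_a}$. Call the resulting word $w(i_1,\dots,i_j)$. All our upper bounds in terms of size come from the next lemma.

\begin{lem}\label{l.principle}
Let $<$ be a random ordering of $W$, and let $\delta\ge0$. Assume the following.
\begin{enumerate}
\item[(a)] The laws of $w(i_1,\dots,i_j)$ and $w(i'_1,\dots,i'_j)$ are within $\delta$ in total variation whenever $j<r$, and also whenever $j=r$ and one tuple is a rearrangement of the other.
\item[(b)] $\E\,Z(X_i)\le\delta$ for $1\le i\le k$.
\end{enumerate}
Choose $v_i\in V_i$ for $1\le i\le k$ uniformly, independently of each other and of $<$. Then for every permutation $\sigma$ of $\{1,\dots,k\}$,
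\[
\Big|\Prob\big[v_{\sigma(1)}<\dots<v_{\sigma(k)}\big]-\frac1{k!}\Big|\le C\delta .
\]
\end{lem}

The proof needs the Young--Lo\`eve inequality \cite{Y}; see also \cite[Theorem 6.8]{FV}.

\begin{thm}\label{t.young}
For $1\le p<2$ there is a constant $C_p$ such that all Lipschitz functions $f,g$ on an interval $Q=[s,t]$ satisfy
\[
\Big|\int_s^t\big(f(u)-f(s)\big)\,dg(u)\Big|\le C_p\,[f]_{p,Q}\,[g]_{p,Q}.
\]
\end{thm}

\proofof{Lemma~\ref{l.principle}}
For Lipschitz functions $f_1,\dots,f_k$ on $[0,N]$ that vanish at $0$, put
\[
\Lambda(f_1,\dots,f_k):=\int_{0<t_1<\dots<t_k<N}df_1(t_1)\cdots df_k(t_k).
\]
If $f(0)=0$ and $h(t):=\int_0^tf\,dg$, then Theorem~\ref{t.young} gives
\[
|h(t)-h(s)|\le(1+C_p)[f]_p[g]_{p,[s,t]}.
\]
Summing $p$th powers over a partition yields $[h]_p\le(1+C_p)[f]_p[g]_p$. By iteration,
\begin{equation}\label{e.young}
|\Lambda(f_1,\dots,f_k)|\le C\prod_{a=1}^k[f_a]_p .
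\end{equation}

A sample from the probability measure $dF_i$ is a uniform point in the cell of a uniform element of $V_i$. Thus the probability in the lemma equals
\[
P(\sigma):=\E\,\Lambda(F_{\sigma(1)},\dots,F_{\sigma(k)}).
\]
Substituting $F_i=F_0+X_i$ and expanding, we obtain
\[
P(\sigma)=\sum_{J\subseteq\{1,\dots,k\}}\E\,\Lambda_J(\sigma),
\]
where $\Lambda_J(\sigma):=\Lambda(f_1,\dots,f_k)$ with $f_a:=X_{\sigma(a)}$ for $a\in J$ and $f_a:=F_0$ for $a\notin J$. Each $dX_i$ has total mass at most $2$ in absolute value, so $|\Lambda_J(\sigma)|\le2^k$.

Write $J=\{a_1<\dots<a_j\}$. Cells on which all the $f_a$ are constant may be deleted without changing the integral. Hence $\Lambda_J(\sigma)$ is a function of the word $w(\sigma(a_1),\dots,\sigma(a_j))$, and this function does not depend on $\sigma$. We distinguish three cases.

\smallskip
\emph{Case $j<r$.} By (a), $|\E\,\Lambda_J(\sigma)-\E\,\Lambda_J(\sigma')|\le2^{k+1}\delta$ for all $\sigma,\sigma'$.

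\smallskip
\emph{Case $j>r$.} Since $[F_0]_p=1$, inequality \eqref{e.young} and the bound $2^k$ give
\[
|\Lambda_J(\sigma)|\le C\min\big\{1,\max_i[X_i]_p^{\,j}\big\}\le C\sum_{i=1}^kZ(X_i).
\]
By (b), $|\E\,\Lambda_J(\sigma)|\le C\delta$.

\smallskip
\emph{Case $j=r$.} Split $J$ into maximal runs of consecutive integers. Let $\Gamma$ be the group of permutations that preserve each run and fix every index outside $J$. By (a), $\E\,\Lambda_J(\sigma)$ is within $2^{k+1}\delta$ of the expectation of
\[
\overline\Lambda:=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\Lambda_J(\sigma\gamma).
\]
Fix the variables $t_a$ with $a\notin J$. The variables belonging to a run $R$ then range over the increasing tuples in an interval $(s,s')$, whose endpoints are the neighboring fixed variables, or $0$ or $N$. Summing over the permutations of $R$ assembles these simplices into the cube $(s,s')^R$. The run therefore contributes the factor
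\[
\prod_{a\in R}\big(X_{\sigma(a)}(s')-X_{\sigma(a)}(s)\big),
\]
whose absolute value is at most $\prod_{a\in R}[X_{\sigma(a)}]_4$. The remaining variables are integrated against the probability measure $dF_0$. It follows that
\[
|\overline\Lambda|\le\min\big\{2^k,\max_i[X_i]_4^{\,r}\big\}\le2^k\sum_{i=1}^kZ(X_i),
\]
and so $|\E\,\Lambda_J(\sigma)|\le C\delta$ by (b).

\smallskip
Together, the three cases show that $|P(\sigma)-P(\sigma')|\le C\delta$ for all $\sigma,\sigma'$. The average of $P(\sigma')$ over $\sigma'$ is $1/k!$.
\Qed

To verify (b), we need an estimate for the random walk bridge. Its proof is a standard dyadic chaining argument.

\begin{lem}\label{l.bridge}
If $A$ and $B$ are disjoint sets of size $m$ and $A\cup B$ is ordered uniformly at random, then $\E\,Z(F_A-F_B)\le Cm^{-r/2}$.
\end{lem}

\proof
Choose $L$ with $2m\le2^L<4m$. Let $S:=m(F_A-F_B)$, extended by $0$ to $[0,2^L]$, and write $S(Q)$ for its increment over an interval $Q$. For each integer $\ell\le L$, let $\cQ_\ell$ be the set of the $2^{L-\ell}$ dyadic subintervals of length $2^\ell$.

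Up to a null set, every interval is the union of its maximal dyadic subintervals, and there are at most two of these of each length. Applying this to each interval of a partition and using Minkowski's inequality, we get
\[
[S]_s\le2\sum_{\ell\le L}\Big(\sum_{Q\in\cQ_\ell}|S(Q)|^s\Big)^{1/s}.
\]
Let $Q\in\cQ_\ell$. If $\ell<0$, then $|S(Q)|\le2^\ell$. If $\ell\ge0$, then $S(Q)$ is the sum of at most $2^\ell$ draws without replacement from a population of signs with mean $0$. Hoeffding's inequality \cite[Section 6]{H} then gives $\Prob[|S(Q)|\ge x]\le2\exp(-x^2/2^{\ell+1})$.

Put $q:=r+2\ge4$. In both cases $\|S(Q)\|_{L^q}\le C\min\{2^\ell,2^{\ell/2}\}$. For $s\in\{p,4\}$, Minkowski's inequality in $L^q$ and in $L^{q/s}$ yields
\[
\big\|[S]_s\big\|_{L^q}\le C\sum_{\ell\le L}2^{(L-\ell)/s}\min\{2^\ell,2^{\ell/2}\}.
\]
The sum is at most $Cm^{1/p}$ when $s=p$, because $1<p<2$. It is at most $Cm^{1/2}$ when $s=4$. Dividing by $m$, we find
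\[
\E\,[F_A-F_B]_4^{\,r}\le Cm^{-r/2},
\qquad
\E\,[F_A-F_B]_p^{\,r+1}\le Cm^{-(r+1)(1-1/p)}=Cm^{-r/2}.
\]
The lemma follows.
\Qed

For an $r$-uniform hypergraph $H$ on $\{1,\dots,k\}$, define the \dfn{blow-up} $H[m]$ on $W=V_0\cup\dots\cup V_k$ as follows. Its hyperedges are the sets that contain one point from each $V_i$ with $i\in e$, and no other point, for some hyperedge $e$ of $H$. In particular, the points of $V_0$ are isolated.

\proofof{Theorem~\ref{t.size}}
We may assume that $n\ge k+1$. Let $m:=\lfloor n/(k+1)\rfloor$, so that $m\ge n/(2k+2)$, and order $W$ according to $\mu_{H[m]}$.

The union of $V_0$ and fewer than $r$ other blocks contains no hyperedge. The union of $V_0$ and $r$ other blocks contains either no hyperedge, or all the transversals of those $r$ blocks and no other hyperedge. Hence for any two tuples as in (a), there is an isomorphism between the corresponding induced hypergraphs that carries $V_0$ to $V_0$ and each $V_{i_a}$ to $V_{i'_a}$. Two embeddings of the same hypergraph give pull-backs within $2\eta$ of each other. So (a) holds for any $\delta\ge2\eta$.

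If $G$ has no hyperedges, then averaging over its automorphisms shows that $\mu_G$ is within $\eta$ of $\nu_G$. The ordering of $V_0\cup V_i$ is therefore within $2\eta$ of uniform. Since $0\le Z\le1$, Lemma~\ref{l.bridge} gives (b) with $\delta:=Cm^{-r/2}+2\eta$.

Finally, every map $i\mapsto v_i\in V_i$ is an embedding of $H$. The random ordering of $\{1,\dots,k\}$ considered in Lemma~\ref{l.principle} thus has a law within $\eta$ of $\mu_H$. Summing the bound of that lemma over $\sigma$ completes the proof.
\Qed

\section{Bounded Degree Hypergraphs}\label{s.degree}

We begin with the lower bound. All our examples order the vertices by real \dfn{labels} $(u_v)_v$ that have a joint density on $[0,1]^{V(G)}$. Put
\[
\psi(u):=2u-1,\qquad \psi_e:=\prod_{v\in e}\psi(u_v),\qquad
\beta_r:=\int_0^1s^r(1-s)^r\,ds .
\]
Note that $|\psi|\le1$ and $\int_0^1\psi=0$.

Every non-trivial $r$-uniform hypergraph has a non-trivial induced subhypergraph of size $r+1$. To find one, pass from a hyperedge to a non-hyperedge by changing one vertex at a time. Since restriction does not increase total variation distance, the following computation will suffice to detect non-uniformity.

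\begin{lem}\label{l.detect}
Let $H$ be a non-trivial $r$-uniform hypergraph of size $r+1$. Suppose that $\mu_H$ is induced by labels with density $1+\theta\sum_{e\in E(H)}\psi_e$, where $\theta>0$. Then $\dTV(\mu_H,\nu_H)\ge\theta\beta_r/2$.
\end{lem}

\proof
Let $b(e,x)$ be the integral of $\psi_e$ over the region where $x$ has the least label. Since $\int_s^1\psi=s(1-s)$, we have $b(e,x)=\beta_r$ for the one vertex $x\notin e$. Also $\sum_xb(e,x)=0$, so by symmetry $b(e,x)=-\beta_r/r$ for $x\in e$.

Choose $x,y$ such that $V(H)\setminus\{x\}$ is a hyperedge and $V(H)\setminus\{y\}$ is not. Then $y$ lies in every hyperedge, and $x$ lies in all but one. Hence
\[
\Prob[x\text{ is least}]-\Prob[y\text{ is least}]=\theta\beta_r(1+1/r).
\]
One of these two probabilities differs from $1/(r+1)$ by at least $\theta\beta_r/2$.
\Qed

\proofof{Theorem~\ref{t.degree}(i)}
Let $\theta:=1/(3rD)$. For $G\in\cK$, define
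\[
f_G:=\sum_M\prod_{e\in M}\theta\psi_e ,
\]
where $M$ runs over all sets of pairwise disjoint hyperedges of $G$, including the empty set. For the hypergraph with no vertices, $f_G=1$. Write $G-v$ and $G-e$ for the hypergraphs obtained by deleting the vertex $v$ and all the vertices of $e$, respectively. Then
\begin{equation}\label{e.rec}
f_G=f_{G-v}+\sum_{e\ni v}\theta\psi_e\,f_{G-e}.
\end{equation}

We claim that $f_G\ge(1-1/r)f_{G-v}>0$ for every vertex $v$. The proof is the usual induction for matching and independence polynomials; compare \cite{HL,Sh,SS}. Assume the claim for hypergraphs smaller than $G$. For $e\ni v$, applying it $r-1$ times gives
\[
0<f_{G-e}\le(1-1/r)^{-(r-1)}f_{G-v}\le3f_{G-v}.
\]
By \eqref{e.rec}, $f_G\ge(1-3\theta D)f_{G-v}=(1-1/r)f_{G-v}$, as claimed.

Integrating \eqref{e.rec} over $u_v$ leaves $f_{G-v}$. Thus each $f_G$ is a probability density, and its marginals are the densities of the induced subhypergraphs. The definition is invariant under isomorphism, so the resulting random ordering is consistent.

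No two hyperedges are disjoint in a hypergraph of size $r+1$. Lemma~\ref{l.detect} therefore applies, and gives the result with $c(r):=\beta_r/(6r)$.
\Qed

For the upper bound, we shall show that the label of each vertex is nearly uncorrelated with every function of the other labels. The next lemma converts this into a statement about orderings.

\begin{lem}\label{l.corr}
Let $U_1,\dots,U_k$ be pairwise independent and uniform on $[0,1)$. Suppose that for each $l$ and all bounded measurable $f$ and $g$,
\begin{equation}\label{e.corr}
\big|\Cov\big(f(U_l),\,g((U_a)_{a\ne l})\big)\big|
\le\rho\,\|f(U_l)\|_{L^2}\,\|g((U_a)_{a\ne l})\|_{L^2}.
\end{equation}
Then $\big|\Prob[U_1<\dots<U_k]-1/k!\big|\le C(k)\rho$.
\end{lem}

\proof
For $j\ge0$, define
\[
K_j(u,u'):=\sum_Q\one_{Q^-}(u)\,\one_{Q^+}(u'),
\]
where $Q$ runs over the half-open dyadic intervals of length $2^{-j}$ in $[0,1)$, and $Q^-,Q^+$ are the left and right halves of $Q$. Then $\one_{\{u<u'\}}=\sum_jK_j(u,u')$. Hence the indicator of $u_1<\dots<u_k$ is the sum, over all $\mathbf j=(j_1,\dots,j_{k-1})$, of
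\[
A_{\mathbf j}(u):=\prod_{a=1}^{k-1}K_{j_a}(u_a,u_{a+1}).
\]
Let $U'_1,\dots,U'_k$ be independent uniform variables, independent of $U$. Fix $\mathbf j$, put $t:=\max_aj_a$, and choose $i$ with $j_i=t$. We claim that
\begin{equation}\label{e.swap}
|\E A_{\mathbf j}(U)-\E A_{\mathbf j}(U')|\le k\rho\,2^{-t/2}.
\end{equation}

Replace $U_1,\dots,U_{i-1}$ by their primed versions, in that order, and then do the same for $U_k,U_{k-1},\dots,U_{i+2}$. Since $U_i$ and $U_{i+1}$ are independent, the final vector has the law of $U'$.

Consider the step that replaces $U_l$, where $l<i$. Integrating out $U'_1,\dots,U'_{l-1}$ produces a factor $h(U_l)$ with $0\le h\le1$. The step therefore changes the expectation by $-\sum_Q\Cov(f_Q,g_Q)$, where $Q$ has length $2^{-j_l}$ and
\[
f_Q:=h(U_l)\one_{Q^-}(U_l),\qquad
g_Q:=\one_{Q^+}(U_{l+1})\prod_{a>l}K_{j_a}(U_a,U_{a+1}).
\]
We have $\sum_Q\E f_Q^2\le1$. The product in $g_Q$ includes the factor with $a=i$, so
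\[
\sum_Q\E g_Q^2\le\E K_t(U_i,U_{i+1})\le2^{-t}.
\]
By \eqref{e.corr} and the Cauchy--Schwarz inequality, the change is at most $\rho2^{-t/2}$ in absolute value.

The steps with $l>i+1$ are the mirror image of these. The only difference is that $g_Q$ acquires a factor in $[0,1]$, depending on $U_i$, from the variables already replaced on the left. This proves \eqref{e.swap}.

At most $(t+1)^{k-1}$ vectors $\mathbf j$ have maximum $t$. Summing \eqref{e.swap} over $\mathbf j$ gives the lemma.
\Qed

\proofof{Theorem~\ref{t.degree}(ii)}
We may assume that $k\ge r$ and $D\ge2^k$. If $r=2$, then $\cK$ contains all graphs of size at most $D+1$, and Theorem~\ref{t.size} applies. So let $r\ge3$.

\smallskip
\emph{Reduction to extreme points.} The consistent random orderings for $\cK$ form a compact convex subset of a countable product of simplices. On this set, $\dTV(\mu_H,\nu_H)$ is continuous and convex. By the Krein--Milman theorem, we may assume that $\mu=(\mu_G)_G$ is an extreme point.

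Fix $G'\in\cK$ and an ordering $\omega$ of $G'$ with $\mu_{G'}(\omega)>0$. For $G\in\cK$, order the disjoint union $G\sqcup G'$ according to $\mu$, and let $\mu^\omega_G$ be the conditional law of the ordering of $G$ given that $G'$ receives $\omega$. Each $\mu^\omega$ is consistent, and $\mu=\sum_\omega\mu_{G'}(\omega)\mu^\omega$. Hence $\mu^\omega=\mu$. In other words, the two parts of a disjoint union are ordered independently.

\smallskip
\emph{Labels.} We define labels as limiting ranks, as in \cite[Section 3]{BBJ}. Given $G\in\cK$, adjoin isolated vertices $y_1,y_2,\dots$. By Kolmogorov's extension theorem, $\mu$ defines a random ordering of the enlarged hypergraph. For $v\in V(G)$, set
\[
U_v:=\lim_{t\to\infty}\frac1t\,\big|\{s\le t\;;\;y_s<v\}\big| .
\]
If $B\subseteq V(G)$ contains no hyperedge, then $B\cup\{y_1,y_2,\dots\}$ is ordered uniformly, and so may be regarded as ordered by independent uniform variables. By the law of large numbers, the limits $U_v$ for $v\in B$ exist a.s.\ and recover those variables.

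Since $r\ge3$, this applies to every pair of vertices. Thus the labels are uniform and pairwise independent, and a.s.\ they induce the ordering of $G$. Their joint law is preserved by embeddings.

The law of large numbers also shows that, a.s., $U_v$ can be computed from the odd-numbered $y_s$ alone, or from the even-numbered ones alone. In a disjoint union, use the former for one part and the latter for the other. By the previous step, the labels of the two parts are independent.

\smallskip
\emph{Correlations.} Let $H\in\cK$ have size $k$, let $v\in V(H)$, and put $m:=\lfloor D/2^k\rfloor$. Take vertices $v_1,\dots,v_m$ and disjoint copies $H_1,\dots,H_m$ of $H-v$. Add just the hyperedges needed to make $\{v_a\}\cup H_b$ a copy of $H$, with $v_a$ in the role of $v$, for all $a$ and $b$. The resulting hypergraph has degree at most $m2^k\le D$.

The set $\{v_1,\dots,v_m\}$ contains no hyperedge, so its labels are independent. The $H_b$ together induce their disjoint union, so their label vectors $U_{H_b}$ are independent. For bounded measurable $f$ and $g$, it follows that
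\begin{align*}
m^2\,\big|\Cov\big(f(U_v),g(U_{H-v})\big)\big|
&=\Big|\Cov\Big(\sum_af(U_{v_a}),\sum_bg(U_{H_b})\Big)\Big|\\
&\le m\,\|f(U_v)\|_{L^2}\,\|g(U_{H-v})\|_{L^2}.
\end{align*}
So the labels of $H$ satisfy \eqref{e.corr} with $\rho:=1/m\le2^{k+1}/D$. Now apply Lemma~\ref{l.corr} to each enumeration of $V(H)$.
\Qed

\section{Forbidden Subgraphs}\label{s.forb}

Call a class of $r$-uniform hypergraphs \dfn{blow-up closed} if it is closed under isomorphism and induced subhypergraphs, and contains $H[m]$ for every member $H$ and every $m$. The proof of Theorem~\ref{t.size} used only $H[m]$ and its induced subhypergraphs, so it gives the following.

\begin{thm}\label{t.closed}
Let $\cK$ be a blow-up closed class of $r$-uniform hypergraphs, and let $r\le k\le n$. Every $\eta$-consistent random ordering for the members of $\cK$ of size at most $n$ satisfies $\dTV(\mu_H,\nu_H)\le C(k)(n^{-r/2}+\eta)$ for all $H\in\cK$ of size $k$.
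\end{thm}

A hypergraph with at least two vertices is \dfn{irreducible} if each pair of vertices lies in a hyperedge. An irreducible induced subhypergraph of $H[m]$ avoids $V_0$ and meets every other block at most once, so it embeds in $H$. Forbidding any family of irreducible hypergraphs therefore defines a blow-up closed class.

In particular, the bound $C(k)/n$ holds for $K_s$-free graphs, for which \cite[Theorem 5.2]{AKL} gives $O(n^{-1/4}\sqrt{\log n})$. Together with Theorem~\ref{t.degree}(i) for $D=n-1$, this proves Corollary~\ref{c.sharp} for graphs and for $K_s$-free graphs.

The rate in Theorem~\ref{t.closed} is attained for every $r$, even when $\eta=0$. Let $\cK_r$ consist of the edgeless $r$-uniform hypergraphs, together with those obtained by adding any number of isolated vertices to a complete $r$-partite one. This class is blow-up closed.

\begin{pro}\label{p.partite}
There is a consistent random ordering for the members of $\cK_r$ of size at most $n$ such that $\dTV(\mu_H,\nu_H)\ge\frac12\beta_r(\mathrm en)^{-r/2}$ for every non-trivial $H$ among them.
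\end{pro}

\proof
If $G$ has no hyperedges, put $f_G:=1$. Otherwise $G$ determines its parts $A_1,\dots,A_r$ up to order, and we put
\[
f_G:=1+\mathrm e^{-r/2}\prod_{a=1}^r\operatorname{Im}\prod_{v\in A_a}\Big(1+\frac{\mathrm i\,\psi(u_v)}{\sqrt n}\Big).
\]
Each inner product has modulus at most $(1+1/n)^{n/2}\le\mathrm e^{1/2}$, so $f_G\ge0$. For $v\in A_a$, integrating over $u_v$ removes the factor belonging to $v$. If this empties $A_a$, the result is $1$, and $G-v$ has no hyperedges. Labels of isolated vertices do not appear in $f_G$. In all cases the integral is $f_{G-v}$, so these densities define a consistent random ordering.

If $G$ has size $r+1$, then each part has at most two vertices, and $f_G=1+(\mathrm en)^{-r/2}\sum_{e\in E(G)}\psi_e$. Now use Lemma~\ref{l.detect}.
\Qed

\section{Metric Spaces}\label{s.metric}

Fix an additive subsemigroup $S$ of $(0,\infty)$. All metric spaces in this section have their non-zero distances in $S$. For a space whose non-zero distances differ by a factor of at most $\alpha$, where $\alpha\ge3$ is an integer, \cite[Theorem 6.2]{AKL} gives the rate $\sqrt{\log n/n^{1/(\alpha-1)}}$. We show that $\alpha$ affects only the constant.

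\begin{thm}\label{t.metric}
Let $2\le k\le n$ and $\alpha\ge1$ be integers. Let $H$ be a metric space of size $k$ with least non-zero distance $a$ and diameter at most $\alpha a$. Every consistent random ordering for the metric spaces of size at most $n$ satisfies $\dTV(\mu_H,\nu_H)\le C(k,\alpha)/n$.
\end{thm}

\proof
Let $H=\langle\{1,\dots,k\},d\rangle$ and $m:=\lfloor n/(\max\{k,\alpha\}+1)\rfloor$. We may assume that $m\ge1$. We apply Lemma~\ref{l.principle} with $r=2$.

Give $W=V_0\cup\dots\cup V_k$ the following distances. Distinct points of one block are at distance $a$. For distinct $i,j\ge1$, points of $V_i$ and $V_j$ are at distance $d(i,j)$. Points of $V_0$ are at distance $\alpha a$ from all points outside $V_0$. Every triangle is either a copy of a triangle of $H$ or has its two longest sides equal, so this is a metric.

The spaces $V_0\cup V_i$ are isometric to one another by maps that fix $V_0$. Each space $V_0\cup V_i\cup V_j$ has an isometry that fixes $V_0$ and exchanges $V_i$ with $V_j$. Hence (a) holds for every $\delta\ge0$.

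For (b), we use a second space, with blocks $B_0,\dots,B_\alpha$ of size $m$. Distinct points of $B_s$ and $B_t$ are at distance $a\max\{1,|s-t|\}$; this is a multiple of a graph metric. Since $B_0\cup B_\alpha$ is isometric to $V_0\cup V_i$, block by block, $Z(X_i)$ has the same law as $Z(F_{B_\alpha}-F_{B_0})$. The variations are seminorms, so
\[
Z(F_{B_\alpha}-F_{B_0})\le\alpha^3\sum_{s=1}^\alpha Z(F_{B_s}-F_{B_{s-1}}).
\]
Each space $B_{s-1}\cup B_s$ is trivial, and hence is ordered uniformly. Lemma~\ref{l.bridge} now gives (b) with $\delta:=C(k)\alpha^4/m$. As every map $i\mapsto v_i\in V_i$ is an embedding of $H$, the theorem follows.
\Qed

For the matching lower bound, let $H$ be non-trivial and let $a$ be one of its non-zero distances. To each metric space associate the graph whose edges are the pairs at distance $a$. Embeddings of metric spaces are embeddings of these graphs, and the graph of $H$ is non-trivial. Ordering each space through its graph, by Theorem~\ref{t.degree}(i) with $D=n-1$, completes the proof of Corollary~\ref{c.sharp}.

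\section{Approximate Consistency}\label{s.approx}

The functions $1+\theta\sum_e\psi_e$ have consistent marginals for every $\theta$, but they may be negative. We show that their negative parts are negligible until $\theta$ is nearly $n^{-r/2}$. The tool is Bonami's hypercontractive inequality \cite{B}; see also \cite[Theorem 9.21]{O}.

\begin{thm}\label{t.bonami}
If $P$ is a multilinear polynomial of degree at most $r$ in independent uniform signs and $q\ge2$, then $\|P\|_{L^q}\le(q-1)^{r/2}\|P\|_{L^2}$.
\end{thm}

\proofof{Theorem~\ref{t.approx}}
Let $n\ge r+1$, and put
\[
\eta:=n^{-A},\qquad q:=2+\log(2/\eta),\qquad\theta:=\mathrm e^{-1}(qn)^{-r/2}.
\]
For $G$ of size at most $n$, let $P_G:=\sum_{e\in E(G)}\psi_e$. Integrals and norms below refer to Lebesgue measure on $[0,1]^{V(G)}$.

Given the values $|\psi(u_v)|$, the signs of the $\psi(u_v)$ are independent and uniform. In these signs, $P_G$ is a multilinear polynomial with at most $n^r$ terms, each with coefficient at most $1$ in absolute value. Theorem~\ref{t.bonami} gives $\|P_G\|_{L^q}\le(qn)^{r/2}$. The negative part of $1+\theta P_G$ is at most $|\theta P_G|^q$, so its integral $b_G$ satisfies
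\[
b_G\le\mathrm e^{-q}\le\eta/2 .
\]

Let $\mu_G$ be induced by labels with density
\[
f_G:=\frac{\max\{1+\theta P_G,\,0\}}{1+b_G}.
\]
Then $\|f_G-(1+\theta P_G)\|_{L^1}\le2b_G$. If $H$ is an induced subhypergraph of $G$, then the marginal of $1+\theta P_G$ on $V(H)$ is $1+\theta P_H$. The marginal of $f_G$ is therefore within $b_G+b_H\le\eta$ of $f_H$ in total variation. Since the construction is invariant under isomorphism, $(\mu_G)_G$ is $\eta$-consistent.

Now let $H$ be non-trivial, and let $H'$ be a non-trivial induced subhypergraph of size $r+1$. We have $|\theta P_{H'}|\le(r+1)\theta\le1$, so $f_{H'}=1+\theta P_{H'}$. By Lemma~\ref{l.detect},
\[
\dTV(\mu_H,\nu_H)\ge\dTV(\mu_{H'},\nu_{H'})-\eta\ge\theta\beta_r/2-n^{-A}.
\]
Since $q=O(\log n)$ and $A>r/2$, the right-hand side is at least $c(r,A)(n\log n)^{-r/2}$ for large $n$.
\Qed

\section{Some Open Problems}\label{s.problems}

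The following part of \cite[Question 1.3]{AKL} remains open.

\begin{question}
Let $r\ge3$, and fix a non-trivial $r$-uniform hypergraph $H$. Among exactly consistent random orderings for all $r$-uniform hypergraphs of size at most $n$, where between $n^{-(r-1)}$ and $n^{-r/2}$ does the largest value of $\dTV(\mu_H,\nu_H)$ lie?
\end{question}

By Theorem~\ref{t.approx}, an argument that improves the exponent $r/2$ cannot tolerate consistency errors that are polynomially small in $n$.

Our upper bounds are for a fixed $H$, and we have not optimized their dependence on its size.

\begin{question}
How fast may $k$ grow with $n$ if every consistent random ordering for the graphs of size at most $n$ is to be asymptotically uniform on all graphs of size $k$?
\end{question}

Finally, the case $j=r$ of Lemma~\ref{l.principle} relies on the symmetry of the hyperedges.

\begin{question}
What is the sharp rate for oriented graphs, and for tournaments?
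\end{question}

\end{document}
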